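\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\g}{\gamma}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Separation of Variables for Closed Toda Chains of Classical Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We separate variables in the closed quantum Toda chains of types $B_\ell^{(1)}$, $C_\ell^{(1)}$, $D_\ell^{(1)}$, $A_{2\ell}^{(2)}$, $A_{2\ell-1}^{(2)}$ and $D_{\ell+1}^{(2)}$. Their eigenfunctions are expressed through integrals of Whittaker functions of classical Lie algebras against products of entire solutions of one second order Baxter equation. We prove that these eigenfunctions are complete, and that the Baxter equation is an exact quantization condition. One end of the chain may also carry a Morse or a P\"oschl--Teller potential. An elementary intertwiner then solves Sklyanin's chain with Morse potentials at both ends.
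\end{abstract}

\section{Introduction}

Every eigenfunction of the periodic $\widehat{\mathfrak{gl}}_{\ell+1}$-Toda chain is a Whittaker transform of a product $Q(\g_1)\cdots Q(\g_\ell)$. Here $Q$ is an entire solution of the Baxter equation, a second order difference equation in one variable. This form of the solution was found by Gutzwiller \cite{Gu} for a few particles and explained by Sklyanin \cite{Sk1} as a separation of variables. The general case is due to Pasquier and Gaudin \cite{PG} and to Kharchev and Lebedev \cite{KL}. Completeness was proved by An \cite{An}.

For the other classical Lie algebras, Gerasimov, Lebedev and Oblezin \cite{GLO1} found Givental type integral representations of the Whittaker functions, which solve the open chains. They also proposed integral kernels for several closed chains and checked them on the quadratic Hamiltonians (see also \cite{GLO2}). The natural next problem is to solve these closed chains in terms of the Whittaker functions, as in type $A$.

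The closest earlier result is that of Iorgov and Shadura \cite{IS}. They derived separated equations and an integral formula for the chain with a single exponential at each end, which has type $D^{(2)}_{\ell+1}$. Belousov, Derkachov and Khoroshkin \cite{BDK} have recently treated the open chain with one Morse end. In classical mechanics, variables were separated for general boundary terms by Kuznetsov \cite{Ku}; see also \cite{Ts}. To our knowledge, a quantum separation of variables has not been published for the other five series.

In this paper we obtain one for all six series, together with completeness. The difficulty is that the term $e^{-2x_\ell}$ or $e^{-x_\ell-x_{\ell-1}}$ that closes the chain shifts two spectral variables of a Whittaker function at once. We remove it by a gauge transformation, combined in the second case with a change of the last coordinate. Classical versions of these changes of variables appear in \cite{AH,Ts}. The closing term then becomes a combination of iterated commutators of $e^{-x_\ell}$ with the open Hamiltonian. Such an operator shifts one spectral variable at a time, and the problem separates. The gauge transformation is not unitary, and this is compensated by extra Gamma factors in the Sklyanin measure.

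The same argument applies when one end carries the boundary potentials of Sklyanin \cite{Sk2} or Inozemtsev \cite{In}, in the range $a_i>0$ defined below. The main result is Theorem~\ref{main}. Theorem~\ref{morse} extends it to two Morse ends, and Theorem~\ref{even} treats the remaining half of the $D^{(1)}_\ell$ spectrum. We do not treat exceptional types, or chains with a general P\"oschl--Teller end whose other end is not of root system type.

The paper has two parts. Part I states the results, including the known properties of Whittaker functions that we use. Part II contains the proofs.

\section{Part I: Results}

\subsection{Whittaker functions of classical Lie algebras}

Let $R$ be the root system $B_\ell$, $C_\ell$ ($\ell\ge2$) or $D_\ell$ ($\ell\ge3$), with Weyl group $W$. As in \cite{GLO1}, the simple roots are $\alpha_{j+1}=\epsilon_{j+1}-\epsilon_j$ and one more root $\alpha_1$. We use the following data.
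\[
\begin{array}{c|ccccc}
R&\alpha_1&U&b(u)&v(u)=b(u)/b(u+1)&h\\ \hline
B_\ell&\epsilon_1&e^{x_1}&\Gamma(2u)&1/(2u(2u+1))&2\\
C_\ell&2\epsilon_1&4e^{2x_1}&\Gamma(u)&1/u&1\\
D_\ell&\epsilon_1+\epsilon_2&2e^{x_1+x_2}&1&1&0
\end{array}
\]
The open Toda Hamiltonian, twice that of \cite{GLO1}, is
\[
H_0=-\Delta+V,\qquad V=U+2\sum_{j=1}^{\ell-1}e^{x_{j+1}-x_j}.
\]
For $\g\in\mathbb C^\ell$ put
\[
\g^2=\sum_j\g_j^2,\qquad \pi_j=\prod_{l\ne j}(\g_j^2-\g_l^2),\qquad
c(\g)=\prod_{\alpha>0}\Gamma(\langle\g,\alpha^\vee\rangle),\qquad \mu(\g)=\frac1{c(\g)c(-\g)}.
\]
A \emph{tube} is a set $\{|\re\g|\le A\}$. Let $\Phi_\g(x)$ be the class one Whittaker function. It is normalized by $\Phi_\g(x)\sim c(\g)e^{-\langle\g,x\rangle}$ as all $\alpha_i(x)\to-\infty$, for $\re\g$ strictly dominant. We use four known facts.

\medskip\noindent
{\bf (W1)} \cite{Ha,Ko}. The function $\Phi_\g$ is entire and $W$-invariant in $\g$, and real for real $\g$. For each $W$-invariant polynomial $p$ there is a differential operator $C_p$ with $C_p\Phi_\g=p(\g)\Phi_\g$. Its coefficients are polynomials in the $e^{\alpha_i(x)}$, and its constant coefficient part is $p(-\partial)$. In particular $H_0\Phi_\g=-\g^2\Phi_\g$.

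\medskip\noindent
{\bf (W2)} On each tube, and for each multi-index $\beta$,
\[
|\partial_x^\beta\Phi_\g(x)|\le C(1+|\g|)^Ce^{C|x|}e^{-N(\g)},\qquad
N(\g)=\frac\pi2\sum_{\alpha>0}|\operatorname{Im}\langle\g,\alpha^\vee\rangle|.
\]
Indeed, up to exponential factors and a linear change of variables, $\Phi_\g$ is $\prod_{\alpha>0}\Gamma(\frac12+\langle\g,\alpha^\vee\rangle)$ times the Jacquet integral. The latter is polynomially bounded on tubes over the closed dominant chamber \cite[\S4]{W}. Note also that $\mu\le C(1+|\g|)^Ce^{2N}$ on $i\R^\ell$.

\medskip\noindent
{\bf (W3)} \cite{STS,W}. The Whittaker transform $\hat f(\g)=\int f\,\Phi_\g\,dx$ extends to a unitary map from $L^2(\R^\ell)$ onto the $W$-invariant functions in $L^2(i\R^\ell,\mu\,d\g)$. Here $d\g$ is a fixed positive multiple of Lebesgue measure.

\medskip\noindent
{\bf (W4)} \cite[Theorem 3]{DE}, for the weight $\epsilon_\ell$ and in our normalization:
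\[
e^{-x_\ell}\Phi_\g=\sum_{j=1}^\ell\sum_\pm\frac{v(\pm\g_j)}{\pi_j}\bigl(\Phi_{\g\pm\epsilon_j}-\Phi_\g\bigr).
\]

\subsection{Closed Toda chains}

Fix $\kappa>0$, $k\in\{0,1,2\}$ and $a_1,\dots,a_k>0$. Put
\[
P(u)=\prod_{i=1}^k(u+a_i),\qquad w=\kappa e^{-x_\ell},\qquad \theta=-\frac{\partial}{\partial x_\ell}.
\]
The closed chain with these data is
\begin{equation}\label{H}
H=H_0+wP(\theta)-\delta_{k,2}\,\kappa e^{-x_{\ell-1}}.
\end{equation}
It acts in $L^2(\Omega,m\,dx)$, where $\Omega=\R^\ell$ for $k\le1$, $\Omega=\{w<1\}$ for $k=2$, and
\[
m=1,\qquad m=e^{-w},\qquad m=(1-w)^{a_1+a_2-1}\qquad\text{for } k=0,1,2.
\]
We put $m=0$ outside $\Omega$. The operator $H$ is symmetric and positive on the restrictions of $C_c^\infty(\R^\ell)$ to $\Omega$, and we take its Friedrichs extension.

These are the usual Toda chains in another gauge. For $k=0$ we have $H=H_0+\kappa e^{-x_\ell}$. For $k=1$ we get a Morse end:
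\begin{equation}\label{gauge}
m^{1/2}Hm^{-1/2}=H_0+\tfrac14w^2+(a_1-\tfrac12)w.
\end{equation}
For $k=2$ put $w=\cosh^{-2}(r/2)$ with $r>0$. Then $m\,dx_\ell=\tanh^{2a_1+2a_2-1}(r/2)\,dr$. After conjugation by the square root of this density, the terms of \eqref{H} that involve $x_\ell$ or $\kappa$ become
\begin{equation}\label{PT}
-\partial_r^2+\kappa e^{-x_{\ell-1}}\cosh r
+\frac{(a_1+a_2-1)^2-\frac14}{4\sinh^2(r/2)}-\frac{(a_1-a_2)^2-\frac14}{4\cosh^2(r/2)}.
\end{equation}
This is Inozemtsev's P\"oschl--Teller end. For $(a_1,a_2)=(\frac12,1)$ the last two terms vanish, and we obtain an end of type $D$ acting on functions odd in $r$. Functions even in $r$ correspond to the limiting value $(0,\frac12)$, which is treated in Section~\ref{sD}.

\subsection{The Baxter equation and the eigenfunctions}

Define a difference operator in one variable by
\begin{equation}\label{D}
(\D Q)(u)=\sum_\pm v(\pm u)\Bigl(P(\pm u)\,Q(u\pm1)-P(-\tfrac12)\,Q(u)\Bigr).
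\end{equation}
Let $\D_j$ be this operator acting in $\g_j$. Define operators $\hat t_1,\dots,\hat t_\ell$ by
\begin{equation}\label{that}
s^\ell+\sum_{i=1}^\ell s^{\ell-i}\,\hat t_i=\prod_j(s-\g_j^2)+\kappa\sum_j\frac{\prod_{l\ne j}(s-\g_l^2)}{\pi_j}\,\D_j.
\end{equation}

\begin{prop}\label{ham}
There are commuting differential operators $H_1=H,H_2,\dots,H_\ell$ such that $H_i\Phi_\g=\hat t_i\Phi_\g$. Their coefficients are real polynomials in $w$ and the $e^{\alpha_j(x)}$.
\end{prop}
This is proved in Section~\ref{p1}.

The \emph{Baxter equation} of the chain is
\begin{equation}\label{Bax}
\kappa\,(\D Q)(u)=t(u^2)\,Q(u),\qquad t(s)=s^\ell+t_1s^{\ell-1}+\dots+t_\ell,
\end{equation}
with complex $t_i$. Put
\[
\varrho(u)=\frac{\prod_i\Gamma(a_i+u)\Gamma(a_i-u)}{b(u)b(-u)}.
\]
A nonzero entire solution $Q$ of \eqref{Bax} is \emph{admissible} if it is even (even or odd when $R=D_\ell$), is polynomially bounded on every vertical strip, and satisfies
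\begin{equation}\label{adm}
\int_\R|Q(iy)|^2\,\varrho(iy)\,(y\sinh\pi y)^{2\ell-2}\,dy<\infty.
\end{equation}

\begin{lem}\label{uniq}
For a given polynomial $t$ and a given parity, an admissible solution is unique up to a constant factor.
\end{lem}
This is proved in Section~\ref{p2}.

The Sklyanin measure of the chain is $\nu\,d\g$, where
\[
\nu=\omega\mu,\qquad \omega(\g)=\prod_{i=1}^k\prod_{j=1}^\ell\Gamma(a_i+\g_j)\Gamma(a_i-\g_j).
\]
Let $\HH$ be the space of $W$-invariant functions in $L^2(i\R^\ell,\nu\,d\g)$.

\begin{te}\label{main}
Let $Q$ run over the admissible solutions of \eqref{Bax}, for all $t$, taken up to constant factors. Put $\bQ(\g)=\prod_jQ(\g_j)$.
\begin{enumerate}
\item[i)] The functions
\begin{equation}\label{sov}
\Psi_Q(x)=\int_{i\R^\ell}\ \prod_{j=1}^\ell Q(\g_j)\ \Phi_{-\g}(x)\ \nu(\g)\,d\g
\end{equation}
are eigenfunctions of $H$ and form an orthogonal basis of $L^2(\Omega,m\,dx)$. They satisfy $H_i\Psi_Q=t_i\Psi_Q$ for $i=1,\dots,\ell$.
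\item[ii)] The products $\bQ$ form an orthogonal basis of $\HH$, and
\[
\int_\Omega\Psi_Q\,\Phi_\g\,m\,dx=\frac{\|\Psi_Q\|^2}{\|\bQ\|^2}\,\prod_jQ(\g_j).
\]
\item[iii)] The point $(t_1,\dots,t_\ell)$ belongs to the joint spectrum if and only if \eqref{Bax} has an admissible solution. All $t_i$ are then real. The joint spectrum is simple for $R=B_\ell,C_\ell$. For $R=D_\ell$ it is simple on functions of a given parity in $x_1$.
\end{enumerate}
\end{te}
The integral \eqref{sov} converges absolutely for $k\ge1$, and in $L^2$ for $k=0$. The proof is in Sections~\ref{p3} and~\ref{p4}. Substituting the integrals of \cite{GLO1} for $\Phi_{-\g}$ makes \eqref{sov} explicit in terms of $Q$.

\begin{ex}\rm
The classical affine chains correspond to the following data, where $Q^\pm=Q(u\pm1)$. A translation of $x$ reduces arbitrary positive coupling constants to the single constant $\kappa$.
\[
\renewcommand{\arraystretch}{1.5}
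\begin{array}{l|c|c|l}
\text{type}&R&(a_i)&\D Q\\ \hline
D^{(2)}_{\ell+1}&B_\ell&\text{none}&\frac{Q^+-Q}{2u(2u+1)}+\frac{Q^--Q}{2u(2u-1)}\\
A^{(2)}_{2\ell}&C_\ell&\text{none}&u^{-1}(Q^+-Q^-)\\
B^{(1)}_{\ell}&D_\ell&\text{none}&Q^+-2Q+Q^-\\
C^{(1)}_{\ell}&C_\ell&\frac12&u^{-1}\bigl((u+\frac12)Q^++(u-\frac12)Q^-\bigr)\\
A^{(2)}_{2\ell-1}&D_\ell&\frac12&(u+\frac12)Q^+-(u-\frac12)Q^-\\
D^{(1)}_{\ell},\ \text{odd in }r&D_\ell&\frac12,\,1&(u+\frac12)(u+1)Q^++(u-\frac12)(u-1)Q^-
\end{array}
\]
\end{ex}

\subsection{The chain with two Morse ends}

For $a_1,a_2,\kappa>0$ consider Sklyanin's Hamiltonian in $L^2(\R^\ell)$,
\[
H^M=-\Delta+2\sum_{j<\ell}e^{x_{j+1}-x_j}+\tfrac14e^{2x_1}+(a_1-\tfrac12)e^{x_1}
+\tfrac14\kappa^2e^{-2x_\ell}+(a_2-\tfrac12)\kappa e^{-x_\ell}.
\]
Let $H$ be the chain \eqref{H} with $R=B_\ell$, $k=2$ and the same $a_1,a_2,\kappa$. We use a kernel of the kind considered in \cite{PG,GLO2}:
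\[
S(x,y)=\exp\Bigl\{\tfrac12(\kappa e^{-x_\ell}-e^{x_1})+a_1\sum_{j=1}^\ell(y_j-x_j)-\sum_{j=1}^\ell e^{y_j-x_j}-\sum_{j=1}^{\ell-1}e^{x_{j+1}-y_j}\Bigr\}.
\]

\begin{te}\label{morse}
For every $E$, the operator $(Sf)(x)=\int_\Omega S(x,y)f(y)m(y)\,dy$ maps $\ker(H-E)$ bijectively onto $\ker(H^M-E)$. Thus $H^M$ and $H$ have the same spectrum with multiplicities, and the functions $S\Psi_Q$ form a complete system of eigenfunctions of $H^M$.
\end{te}
This is proved in Section~\ref{p5}.

\subsection{Even eigenfunctions of the $D^{(1)}_\ell$-Toda chain}\label{sD}

Let $R=D_\ell$. Let $H^+$ and $H^-$ be the operators \eqref{H} with $(a_1,a_2)=(0,\frac12)$ and $(\frac12,1)$, so that $m_\pm=(1-w)^{\mp1/2}$. By \eqref{PT}, the $D^{(1)}_\ell$-Toda Hamiltonian is $H^+\oplus H^-$. Let $H^C$ be the $C^{(1)}_{\ell-1}$ chain in the form \eqref{H}, with the same $\kappa$. Denote the eigenspaces of these operators by $N^\pm_E$ and $N^C_E$.

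Put $\Pi=\g_1\cdots\g_\ell$, and let $X^t$ denote the transpose of a differential operator $X$. Define
\[
\mathcal P=m_+^{-1}\,C_\Pi^t\,m_-,\qquad (Tf)(x)=\int_{\R^{\ell-1}}T(x,z)f(z)\,dz,
\]
where
\[
T(x,z)=\exp\Bigl\{-e^{x_1+z_1}-\sum_{j=1}^{\ell-1}\bigl(e^{z_j-x_j}+e^{x_{j+1}-z_j}\bigr)\Bigr\}.
\]
In the gauge \eqref{gauge}, \eqref{PT}, the operator $T$ is the elementary intertwiner of \cite{GLO1} between the $C^{(1)}_{\ell-1}$ and $D^{(1)}_\ell$ chains.

\begin{te}\label{even}
The maps $\mathcal P:N^-_E\to N^+_E$ and $T:N^C_E\to N^+_E$ are injective, and $N_E^+$ is the orthogonal sum of their images. Hence the spectrum of the $D^{(1)}_\ell$ chain consists of two copies of the spectrum of $H^-$ and one copy of the spectrum of the $C^{(1)}_{\ell-1}$ chain.
\end{te}
Theorem~\ref{main} applies to both $H^-$ and $H^C$, so this gives all the eigenfunctions. The proof is in Section~\ref{p6}.

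\section{Part II: Proofs}

\subsection{Hamiltonians in the spectral variables: Proof of Proposition \ref{ham}}\label{p1}

For a polynomial $p$, let $\D^p$ be the operator \eqref{D} with $p$ in place of $P$. Define differential operators $F_p$, linear in $p$, by
\[
F_1=e^{-x_\ell},\qquad F_{up}=\tfrac12\bigl([F_p,H_0]-F_p\bigr).
\]
Then
\begin{equation}\label{Fp}
F_p\Phi_\g=\sum_j\pi_j^{-1}\D^p_j\,\Phi_\g.
\end{equation}
For $p=1$ this is (W4). Passing from $F_p$ to $F_{up}$ multiplies the coefficient of $\Phi_{\g+\eta}$ by $\frac12((\g+\eta)^2-\g^2-1)$. This factor is $\pm\g_j$ for $\eta=\pm\epsilon_j$ and $-\frac12$ for $\eta=0$, which proves \eqref{Fp}.

We have $\theta\circ e^{-x_\ell}=e^{-x_\ell}(\theta+1)$ and $[\theta,V]=-2e^{x_\ell-x_{\ell-1}}$. Therefore
\[
F_u=e^{-x_\ell}\theta,\qquad F_{u^2}=e^{-x_\ell}\theta^2-e^{-x_{\ell-1}}.
\]
Thus $H=H_0+\kappa F_P$, and $H\Phi_\g=\hat t_1\Phi_\g$.

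For the other operators, write $\prod_{l\ne j}(s-\g_l^2)=\sum_nc_n\g_j^{2n}$. The $c_n$ are polynomials in $s$ and $\g$ that are $W$-invariant and do not depend on $j$. The difference
\[
u^{2n}\D^P-\D^{u^{2n}P}=-P(-\tfrac12)\,(u^{2n}-4^{-n})\,(v(u)+v(-u))
\]
is a polynomial $\tau_n(u^2)$, and $\sum_j\tau_n(\g_j^2)/\pi_j$ is an invariant polynomial. Hence each $\hat t_i$ is an invariant polynomial plus a combination of the operators in \eqref{Fp} with invariant polynomial coefficients. By (W1) it is realized on $\Phi_\g$ by a differential operator $H_i$ of the stated form.

Commutativity follows by the argument of \cite{BT}. Definition \eqref{that} is equivalent to
\begin{equation}\label{sep}
X_j:=\kappa\D_j-\g_j^{2\ell}=\sum_iM_{ji}\,\hat t_i,\qquad M_{ji}=\g_j^{2(\ell-i)}.
\end{equation}
For $j\ne l$, the operator $X_j$ commutes with $X_l$ and with all $M_{ln}$. Hence
\[
\sum_{i,n}M_{ji}M_{ln}\,[\hat t_i,\hat t_n]=[X_j,X_l]=0.
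\]
For $j=l$ the left side vanishes by antisymmetry. As $M$ is invertible, the $\hat t_i$ commute. So $[H_i,H_n]$ annihilates every $\Phi_\g$, and it vanishes by (W3). $\Box$

\medskip
We shall also need the formal adjoints $H_i^\dagger=m^{-1}H_i^t\,m$ on $\Omega$.

\begin{lem}\label{normal}
The operators $H_i^\dagger$ commute with all $H_j$.
\end{lem}
{\it Proof.} Since $\kappa$ is arbitrary, we may regard $q_0=w$ and $q_j=e^{\alpha_j(x)}$ as independent variables. Both $H_i$ and $H_i^\dagger$ are formal series $\sum_nq^nX_n(\partial)$ that commute with $H=H^\dagger$. We show that any two such series commute.

Let $\beta_n$ be the exponent of $q^n$ as a function of $x$. Let $\mathcal O$ be the ring of series in the monomials with $\beta_n=0$. Take $\lambda$ such that $(\lambda+\beta_n)^2\ne\lambda^2$ whenever $\beta_n\ne0$. Induction on the degree gives $E\in\mathcal O$ and a series
\[
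f_\lambda=e^{\langle\lambda,x\rangle}\Bigl(1+\sum_{\beta_n\ne0}f_nq^n\Bigr),\qquad Hf_\lambda=Ef_\lambda.
\]
The lowest terms of any solution of $Hg=Eg$ in $e^{\langle\lambda,x\rangle}\mathbb C[[q]]$ have $\beta_n=0$. So all solutions lie in $\mathcal Of_\lambda$. Every series commuting with $H$ therefore multiplies $f_\lambda$ by an element of $\mathcal O$. The commutator of two of them annihilates $f_\lambda$ for generic $\lambda$, and its lowest terms show that it is zero. $\Box$

\subsection{The Baxter equation: Proof of Lemma \ref{uniq}}\label{p2}

Put
\begin{equation}\label{sigma}
\sigma(u)=\varrho(u)v(u)P(u)=\frac{\prod_i\Gamma(a_i+u+1)\Gamma(a_i-u)}{b(u+1)b(-u)}.
\end{equation}
This function is holomorphic for $-1\le\re u\le0$, and $\sigma(u-1)=\sigma(-u)$. Put $d=2\ell+h-k$. Up to powers of $|y|$, both $\varrho(iy)$ and $|\sigma(iy)|$ behave like $e^{\pi(h-k)|y|}$, and the weight in \eqref{adm} behaves like $e^{\pi(d-2)|y|}$.

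Let $Q_1,Q_2$ be admissible, with the same $t$ and the same parity. By \eqref{Bax}, the Wronskian
\[
\mathcal W(u)=\sigma(u)\bigl(Q_1(u+1)Q_2(u)-Q_1(u)Q_2(u+1)\bigr)
\]
is $1$-periodic. It is therefore entire. It has exponential growth, so it is a Laurent polynomial in $e^{2\pi iu}$. By \eqref{adm}, $|\mathcal W(iy)|$ is bounded by the product of an $L^2$ function, a polynomial, and $e^{\frac\pi2(h-k-2\ell+2)|y|}\le1$. Hence $\mathcal W$ is constant. Parity gives $\mathcal W(-\frac12)=0$, so $Q_1/Q_2$ is periodic.

Choose $u_0\notin\frac12\mathbb Z$ with $Q_2(u_0)\ne0$, and put $\lambda=Q_1(u_0)/Q_2(u_0)$. Then $Q_1-\lambda Q_2$ vanishes on $\pm u_0+\mathbb Z$. So
\[
Q=\frac{Q_1-\lambda Q_2}{\cos2\pi u-\cos2\pi u_0}
\]
is an entire solution of \eqref{Bax}. It is polynomially bounded on strips, and $Q(iy)e^{\frac\pi2(d+1)|y|}\in L^2$.

For $\re u\ge1$, equation \eqref{Bax} gives $|Q(u+1)|\le C|u|^d(|Q(u)|+|Q(u-1)|)$. It follows that $g(u)=Q(u)/\Gamma(u+1)^d$ is of exponential type in $\re u\ge0$. Also $g(iy)e^{|y|}\in L^2$, so
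\[
\int\frac{\log^+|g(iy)|}{1+y^2}\,dy<\infty,\qquad \int\frac{\log|g(iy)|}{1+y^2}\,dy=-\infty.
\]
By Carleman's formula for the half-plane, $g=0$. Thus $Q_1=\lambda Q_2$. $\Box$

\subsection{Eigenfunctions and their Whittaker transforms}\label{p3}

Let $\Sch$ be the space of smooth functions all of whose derivatives are $O(e^{-A|x|})$ for every $A$. Let $\mathcal L$ be the space of functions $\psi$ with $e^{A|x|}\psi\in L^1$ for every $A$. Call a smooth function \emph{moderate} if each of its derivatives grows at most exponentially.

If $K$ is $-\Delta$ plus a finite sum of exponentials, interior elliptic estimates give
\begin{equation}\label{ell}
|\partial^\beta f(x)|\le Ce^{C|x|}\sum_{n\le C}\|K^nf\|_{L^2(B(x,1))},\qquad C=C(\beta).
\end{equation}
Put $N_E=\ker(H-E)$ for $E\in\mathbb C$.

\begin{lem}\label{closed}
The following statements hold, also for $(a_1,a_2)=(0,\frac12)$.
\begin{enumerate}
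\item[a)] $H$ has compact resolvent.
\item[b)] If $\Psi\in N_E$, then $m\Psi\in\mathcal L$, and $\int m\Psi\,(H-E)f\,dx=0$ for every smooth $f$ that is moderate on $\Omega$. If $k=0$, then $\Psi\in\Sch$.
\item[c)] If $\phi\in L^2(m)$ is smooth near $\overline\Omega$ and $H\phi=E\phi$, then $\phi\in N_E$.
\end{enumerate}
\end{lem}
{\it Proof.} Put $p=1-\delta_{k,2}w$. The quadratic form of $H$ is
\[
q(f)=\int_\Omega\bigl(|\nabla f|_p^2+\mathcal V|f|^2\bigr)m\,dx,\qquad
|\nabla f|^2_p=\sum_{j<\ell}|\partial_jf|^2+p\,|\partial_\ell f|^2,
\]
where $\mathcal V=V+P(0)w-\delta_{k,2}\,we^{x_\ell-x_{\ell-1}}\ge\frac12V+P(0)w$. There is no boundary term, because $pm$ vanishes at $w=1$ when $k=2$. The weight $\epsilon_\ell$ is a combination of all the simple roots with positive coefficients, so $\mathcal V\to\infty$ at infinity in $\Omega$. Local compactness is Rellich's theorem. Near $w=1$ it is applied in the coordinate $r$, with the integrable weight $r^{2a_1+2a_2-1}$. This proves a).

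For $\Psi\in N_E$ and a bounded real Lipschitz function $\chi$,
\begin{equation}\label{ims}
q(\chi\Psi)=\re E\,\|\chi\Psi\|^2+\int|\nabla\chi|_p^2\,|\Psi|^2m\,dx.
\end{equation}
Take $\chi=e^{A\min(|x|,M)}$ and let $M\to\infty$. This gives $e^{A|x|}\Psi\in L^2(m)$, so $m\Psi\in\mathcal L$. The identity in b) holds for $f\in C_c^\infty(\R^\ell)$ and extends to moderate $f$ by cutting off. The last claim of b) follows from \eqref{ell}.

In c), formula \eqref{ims} holds for $\phi$ and compactly supported smooth $\chi$. Letting $\chi\to1$ shows that $\phi$ lies in the form domain. Then $q(\phi,f)=E\langle\phi,f\rangle$ for all test functions $f$, which proves c). $\Box$

\medskip
For $G\in\HH$ let $\phi_G$ be the inverse Whittaker transform of $\omega G$:
\[
\phi_G(x)=\int_{i\R^\ell}G(\g)\,\Phi_{-\g}(x)\,\nu\,d\g.
\]
Since $\omega$ is bounded and positive on $i\R^\ell$, this defines an injective map $\HH\to L^2(\R^\ell)$.

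\begin{lem}\label{inv}
\begin{enumerate}
\item[a)] If $k\ge1$, the integral converges absolutely with all its $x$-derivatives, and $\phi_G$ is moderate and real analytic.
\item[b)] The map $G\mapsto\phi_G|_\Omega$ is an injection $\HH\to L^2(m)$.
\item[c)] For $f\in C_c^\infty(\R^\ell)$, the functions $f_s=e^{-sH_0}f$ have the form $\phi_G$, and $f_s\to f$ in $\Sch$ as $s\to+0$.
\item[d)] The Whittaker transform is injective on $\mathcal L$.
\end{enumerate}
\end{lem}
{\it Proof.} The operator $H_0$ is essentially self-adjoint on $C_c^\infty$. So (W3) turns it into multiplication by $-\g^2$.

If $k\ge1$, then $\omega\le Ce^{-|\g|}$ on $i\R^\ell$. Convergence and moderate growth follow from (W2) and the Cauchy--Schwarz inequality. The function $\cosh(y\sqrt{H_0})\,\phi_G$ is defined for $|y|<\frac12$. It is annihilated by the elliptic operator $\partial_y^2-H_0$, whose coefficients are analytic. This proves a).

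For $k\le1$, statement b) is clear. Let $k=2$. Then $\phi_G$ lies in the Sobolev space $H^1(\R^\ell)$, so its $L^2$ norms on the hyperplanes $x_\ell=\rm const$ are bounded. As a function of $x_\ell$, the weight $m$ is the sum of a bounded and an integrable function. Hence $\phi_G\in L^2(m)$. Injectivity follows from analyticity.

We have $\hat f_s=e^{s\g^2}\hat f$, so $f_s=\phi_G$ with $G=\hat f_s/\omega\in\HH$. The heat kernel of $H_0$ is dominated by the Gaussian kernel. Hence $H_0^nf_s=(H_0^nf)_s$ tends to $H_0^nf$ in every exponentially weighted $L^2$ norm. Now c) follows from \eqref{ell}. If $\psi\in\mathcal L$ and $\hat\psi=0$, then $\int\psi f_s\,dx=0$ by Fubini's theorem. So c) implies d). $\Box$

\medskip
Let $\E$ be the space of entire $W$-invariant functions that are polynomially bounded on every tube and whose restrictions to $i\R^\ell$ lie in $\HH$.

\begin{lem}\label{inter}
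If $G\in\E$ and $\hat t_iG\in\E$, then $H_i\phi_G=\phi_{\hat t_iG}$ as distributions on $\R^\ell$.
\end{lem}
{\it Proof.} By the reflection formula,
\begin{equation}\label{nu}
\nu(\g)=\pi^{-\ell(\ell-1)}\prod_j\varrho(\g_j)\prod_{j<l}(\g_l^2-\g_j^2)(\sin^2\pi\g_l-\sin^2\pi\g_j).
\end{equation}
So, as a function of $u=\g_j$, the quotient $\nu/\pi_j$ equals $\varrho(u)\chi(u)$, with $\chi$ entire and $1$-periodic. The other factors in front of $\D_j$ in \eqref{that} do not depend on $\g_j$.

Let $g_1,g_2$ be entire, with $g_1$ polynomially bounded and $g_2$ of Gaussian decay on strips. Shifting the contour by $-1$ and using the properties of \eqref{sigma}, we get
\[
\int_{i\R}\chi(u)\,\sigma(u)\,g_1(u)g_2(u+1)\,du=\int_{i\R}\chi(u)\,\sigma(-u)\,g_1(u-1)g_2(u)\,du.
\]
The same holds with $g_1$ and $g_2$ exchanged. Therefore
\[
\int G\,(\hat t_iK)\,\nu\,d\g=\int(\hat t_iG)\,K\,\nu\,d\g\qquad\text{for } K(\g)=\hat f_s(-\g).
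\]
The transform of $H_i^tf_s$ is $\hat t_i\hat f_s$, and $\hat t_i$ commutes with $\g\mapsto-\g$. By (W3), the last identity says that $\int\phi_G\,H_i^tf_s\,dx=\int\phi_{\hat t_iG}\,f_s\,dx$. It remains to let $s\to0$. $\Box$

\subsection{Separation of variables: Proof of Theorem \ref{main}}\label{p4}

For $\Psi\in N_E$ put $\F\Psi=\widehat{m\Psi}$. By Proposition~\ref{ham}, $\hat t_i\F\Psi=\int m\Psi\,H_i\Phi_\g\,dx$. By (W2), both $\F\Psi$ and $\hat t_i\F\Psi$ are entire and are bounded on tubes by a polynomial times $e^{-N}$. For $k\ge1$ this shows that they lie in $\E$. For $k=0$ the same is true because they are the transforms of $\Psi,H_i^t\Psi\in\Sch$.

For every $G\in\HH$ we have
\begin{equation}\label{pair}
\langle\F\Psi,G\rangle_\HH=\int m\Psi\,\overline{\phi_G}\,dx,\qquad
\langle\hat t_i\F\Psi,G\rangle_\HH=\int m\Psi\,\overline{H_i\phi_G}\,dx.
\end{equation}
For $k\ge1$ this is Fubini's theorem. For $k=0$ it is (W3), with $H_i\phi_G$ understood as a distribution.

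\medskip\noindent
{\it Step 1. The eigenspaces correspond.} Let $\E_E=\{G\in\E:\hat t_1G=EG\}$. By Lemmas \ref{closed}\,b) and \ref{inv}\,d), $\F$ is an injection $N_E\to\E_E$.

Conversely, let $G\in\E_E$. Then $H\phi_G=E\phi_G$ by Lemma~\ref{inter}. The function $\phi_G$ is smooth, by Lemma \ref{inv}\,a) if $k\ge1$ and by ellipticity if $k=0$. By Lemmas \ref{inv}\,b) and \ref{closed}\,c), the map $G\mapsto\phi_G$ is an injection $\E_E\to N_E$.

Since $N_E$ is finite-dimensional, both maps are bijections. In particular $\E_E=\F N_E$, so every $\hat t_i$ preserves $\E_E$. By \eqref{pair}, the spaces $\E_E$ for different $E$ are orthogonal. By \eqref{pair} and Lemma~\ref{inter}, for $G\in\E_E$,
\[
\langle\hat t_i\F\Psi,G\rangle=\int m\Psi\,\overline{\phi_{\hat t_iG}}\,dx=\langle\F\Psi,\hat t_iG\rangle.
\]
So the $\hat t_i$ are commuting Hermitian operators on $\E_E$. If $R=D_\ell$, they also commute with the unitary involution $\g_1\mapsto-\g_1$, and we add it to the family.

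\medskip\noindent
{\it Step 2. Joint eigenvectors are products.} Let $G\in\E_E$ be a joint eigenvector, with eigenvalues $t_i$. By \eqref{sep}, $G$ satisfies \eqref{Bax} in each variable, and it has a definite parity in each variable. By \eqref{nu} and Fubini's theorem, $G(\,\cdot\,,\g_2,\dots,\g_\ell)$ satisfies \eqref{adm} for almost all imaginary $\g_2,\dots,\g_\ell$. By Lemma~\ref{uniq}, these functions are multiples of one admissible solution $Q$. So $G/Q(\g_1)$ does not depend on $\g_1$. By symmetry, $G$ is a multiple of $\bQ$.

Conversely, let $Q$ be admissible. At $\g=iy$, the factor of \eqref{nu} with indices $j<l$ is at most $(1+y_j^2\sinh^2\pi y_j)(1+y_l^2\sinh^2\pi y_l)$. Hence $\bQ\in\E$. By \eqref{sep}, $\hat t_i\bQ=t_i\bQ$.

Thus the products $\bQ$ with $t_1=E$ form an orthogonal basis of $\E_E$, and all their $t_i$ are real. The corresponding functions $\Psi_Q=\phi_\bQ$ form a basis of $N_E$. By Lemma~\ref{inter} they satisfy $H_i\Psi_Q=t_i\Psi_Q$.

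\medskip\noindent
{\it Step 3. Orthogonality.} Given $\Psi\in N_E$, write $\hat t_i\F\Psi=\F\Psi'$ with $\Psi'\in N_E$. By \eqref{pair},
\[
\int m\Psi\,\overline{H_i\phi_G}\,dx=\int m\Psi'\,\overline{\phi_G}\,dx\qquad\text{for all } G\in\HH.
\]
Taking $G\in\E_E$ shows that $\Psi\mapsto\Psi'$ is the adjoint of $H_i$ on $N_E$. Taking $\phi_G=f_s$ and letting $s\to0$ shows that $\Psi'=H_i^\dagger\Psi$. By Lemma~\ref{normal}, the $H_i$ are normal operators on $N_E$. So functions $\Psi_Q$ with different $t$ are orthogonal.

For $R=D_\ell$, the function $\Phi_\g(x)$ is unchanged when $\g_1$ and $x_1$ both change sign. So the parity of $\Psi_Q$ in $x_1$ is that of $Q$, and solutions of opposite parity also give orthogonal functions. Together with Lemmas \ref{closed}\,a) and \ref{uniq}, this proves i) and iii).

Finally, let $G\in\HH$ be orthogonal to all $\bQ$. By \eqref{pair}, $\phi_G$ is orthogonal to every $N_E$, so $G=0$ by Lemma \ref{inv}\,b). The formula in ii) follows from $\langle\F\Psi_Q,\bQ'\rangle=\langle\Psi_Q,\Psi_{Q'}\rangle$. $\Box$

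\subsection{Two Morse ends: Proof of Theorem \ref{morse}}\label{p5}

Let $K$ be the kernel $S$ without the factor $\exp\frac12(\kappa e^{-x_\ell}-e^{x_1})$. Put $A_j=e^{y_j-x_j}$ and $B_j=e^{x_{j+1}-y_j}$, with $B_0=B_\ell=0$. Then
\[
\partial_{x_j}\log K=A_j-B_{j-1}-a_1,\qquad \partial_{y_j}\log K=a_1-A_j+B_j.
\]
These formulas give
\begin{gather*}
\Bigl(-\Delta_y+2\sum_j e^{y_{j+1}-y_j}\Bigr)K=\Bigl(-\Delta_x+2\sum_j e^{x_{j+1}-x_j}\Bigr)K,\\
e^{y_1}K=e^{x_1}(\partial_{x_1}+a_1)K,\\
\bigl(e^{-y_\ell}P(-\partial_{y_\ell})-e^{-y_{\ell-1}}\bigr)K=e^{-x_\ell}(\partial_{x_\ell}+a_2-1)K.
\end{gather*}
Restoring the omitted factor and computing as in \eqref{gauge}, we obtain $H_yS(x,y)=H^M_xS(x,y)$.

On $\R^\ell\times\Omega$ we have $\kappa e^{-x_\ell}<A_\ell$. The linear forms $x_1$, $y_j-x_j$, $x_{j+1}-y_j$ are coordinates, and their sum $y_\ell$ is bounded below. Hence $S(x,y)$ and its derivatives decay faster than any exponential, and the operator $S$ is bounded. By Lemma \ref{closed}\,b), it maps $N_E$ to $L^2$ solutions of $H^Mf=Ef$. These are eigenfunctions, since $H^M$ is essentially self-adjoint on $C_c^\infty$.

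Both $S$ and $S^*$ are injective. Suppose $Sf=0$. Apart from a common factor, $x_1$ enters the kernel only through $\exp(-e^{-x_1}e^{y_1})$. By uniqueness of the Laplace transform, the integral over $y_2,\dots,y_\ell$ vanishes for almost every $y_1$. With $y_1$ fixed, the same argument applies to the pair $x_2,y_2$, and so on. Hence $f=0$. For $S^*$ one starts from the Laplace variable $e^{y_\ell}>\kappa$ and proceeds in the opposite order.

So $S$ is injective and has dense range. The spaces $SN_E\subset\ker(H^M-E)$ therefore span a dense subspace of $L^2(\R^\ell)$, and all these inclusions are equalities. $\Box$

\subsection{The $D_\ell^{(1)}$-Toda chain: Proof of Theorem \ref{even}}\label{p6}

Write $\F_\pm\Psi=\widehat{m_\pm\Psi}$ for $\Psi\in N_E^\pm$. By Lemmas \ref{closed} and \ref{inv}\,d), both maps are injective, and $\hat t_1^\pm\F_\pm\Psi=E\F_\pm\Psi$. Put
\[
Z=\{\Psi\in N^+_E:\ \F_+\Psi=0\text{ on the hyperplane }\g_\ell=0\}.
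\]
We show that $Z$ is both the image of $\mathcal P$ and the orthogonal complement of the image of $T$.

\medskip\noindent
{\it The operator $\mathcal P$.} First, $C_\Pi$ has order one in $\partial_\ell$. Indeed, let $X\partial_\ell^n$ be its top term. Since $[H_0,C_\Pi]=0$, the operator $X$ does not depend on $x_\ell$, and it commutes with $H_0-2e^{\alpha_\ell(x)}$. If $n\ge2$, then $X$ has no constant coefficient part by (W1). Its lowest term in the $e^{\alpha_j(x)}$ then cannot commute with $\Delta$, a contradiction.

From \eqref{D} we get $\D^+\circ u=u\circ\D^-$, so
\begin{equation}\label{pf}
\hat t_1^+\,\Pi=\Pi\,\hat t_1^-,\qquad\text{and hence}\qquad C_\Pi H^+=H^-C_\Pi.
\end{equation}
Transposing gives $H^+\mathcal P=\mathcal PH^-$.

Let $\Psi\in N_E^-$. In the coordinates $(x_1,\dots,x_{\ell-1},r)$, the function $m_-\Psi$ extends to an odd eigenfunction of the $D^{(1)}_\ell$ Schr\"odinger operator. By \eqref{ell} it lies in $\Sch$. We have $m_+^{-1}=\tanh(r/2)$ and $\tanh(r/2)\,\partial_\ell=\partial_r$. So $\mathcal P\Psi$ is an even function in $\Sch$, and $\mathcal P\Psi\in N_E^+$. Since $m_-$ vanishes at $w=1$, integration by parts gives
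\[
\F_+\mathcal P\Psi=\Pi\,\F_-\Psi.
\]
Thus $\mathcal P$ is injective, and its image lies in $Z$.

Conversely, let $\Psi\in Z$. Then $G=\F_+\Psi/\Pi$ is entire and $W$-invariant. By (W2) and the maximum principle, it is bounded on tubes by a polynomial times $e^{-N}$. By \eqref{pf}, it belongs to the space $\E_E$ of $H^-$. By Step~1 of Section~\ref{p4}, $G=\F_-\Psi'$ for some $\Psi'\in N_E^-$. Hence $\Psi=\mathcal P\Psi'$, and $Z=\mathcal PN_E^-$.

\medskip\noindent
{\it The operator $T$.} The kernel $T$ intertwines the open $D_\ell$ and $C_{\ell-1}$ Hamiltonians \cite{GLO1}. Direct differentiation also gives
\[
\bigl(e^{-x_\ell}\theta(\theta+\tfrac12)-e^{-x_{\ell-1}}\bigr)T=e^{-z_{\ell-1}}(\partial_{z_{\ell-1}}-\tfrac12)\,T.
\]
Hence $H_x^+T=(H^C_z)^tT$.

On $\Omega\times\R^{\ell-1}$, the kernel $T\exp(\frac12\kappa e^{-z_{\ell-1}})$ decays faster than any exponential, for the same reason as $S$. So $T$ is bounded between the weighted $L^2$ spaces. By Lemma~\ref{closed}, it maps $N^C_E$ into $N_E^+$ for every $E$. It is injective by successive Laplace transforms in $e^{x_\ell},\dots,e^{x_2}$. Consequently, $\Psi\in N_E^+$ is orthogonal to $TN_E^C$ if and only if $T^*\Psi=0$, that is, if and only if
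\[
\chi(z):=\int_\Omega T(x,z)\Psi(x)\,m_+\,dx=0.
\]

It remains to identify this condition with $\Psi\in Z$. We use the recursion of \cite{GLO1} for $\mathfrak{so}_{2\ell}$-Whittaker functions, with the last spectral parameter equal to zero. Up to normalization it states that
\[
\Phi^{D_\ell}_{(\g',0)}(x)=\iint T(x,z)\,T'(z,y)\,\Phi^{D_{\ell-1}}_{\g'}(y)\,dy\,dz,
\]
where
\[
T'(z,y)=\exp\Bigl\{-e^{y_1+z_1}-\sum_{j=1}^{\ell-1}e^{z_j-y_j}-\sum_{j=1}^{\ell-2}e^{y_{j+1}-z_j}\Bigr\}.
\]
So the restriction of $\F_+\Psi$ to $\g_\ell=0$ is the $D_{\ell-1}$ Whittaker transform of the rapidly decreasing function $\int T'(z,y)\chi(z)\,dz$. By the Plancherel theorem for $D_{\ell-1}$, we have $\Psi\in Z$ if and only if this function vanishes. By successive Laplace transforms in $2\cosh y_1,e^{-y_2},\dots,e^{-y_{\ell-1}}$, this happens if and only if $\chi=0$. $\Box$

\begin{thebibliography}{GLO2}
\bibitem[AH]{AH} V.~Adler, I.~Habibullin, {\it Integrable boundary conditions for the Toda lattice}, arXiv:solv-int/9505003.
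\bibitem[An]{An} D.~An, {\it Complete set of eigenfunctions of the quantum Toda chain}, Lett. Math. Phys. 87 (2009).
\bibitem[BT]{BT} O.~Babelon, M.~Talon, {\it Riemann surfaces, separation of variables and classical and quantum integrability}, Phys. Lett. A 312 (2003).
\bibitem[BDK]{BDK} N.~Belousov, S.~Derkachov, S.~Khoroshkin, {\it BC Toda chain I, II}, arXiv:2603.16380, arXiv:2603.16387.
\bibitem[DE]{DE} J.~F.~van Diejen, E.~Emsiz, {\it Difference equation for the Heckman--Opdam hypergeometric function and its confluent Whittaker limit}, Adv. Math. 285 (2015), arXiv:1411.0463.
\bibitem[GLO1]{GLO1} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it New integral representations of Whittaker functions for classical Lie groups}, arXiv preprint (2007); Russian Math. Surveys 67 (2012).
\bibitem[GLO2]{GLO2} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it Quantum Toda chains intertwined}, arXiv:0907.0299.
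\bibitem[Gu]{Gu} M.~Gutzwiller, {\it The quantum mechanical Toda lattice I, II}, Ann. Phys. 124 (1980), 133 (1981).
\bibitem[Ha]{Ha} M.~Hashizume, {\it Whittaker functions on semisimple Lie groups}, Hiroshima Math. J. 12 (1982).
\bibitem[In]{In} V.~Inozemtsev, {\it The finite Toda lattices}, Comm. Math. Phys. 121 (1989).
\bibitem[IS]{IS} N.~Iorgov, V.~Shadura, {\it Wave functions of the Toda chain with boundary interaction}, Theor. Math. Phys. 142 (2005), arXiv:nlin/0411002.
\bibitem[KL]{KL} S.~Kharchev, D.~Lebedev, {\it Integral representation for the eigenfunctions of quantum periodic Toda chain}, arXiv:hep-th/9910265.
\bibitem[Ko]{Ko} B.~Kostant, {\it Quantization and representation theory}, in: Representation Theory of Lie Groups, LMS Lecture Notes 34 (1979).
\bibitem[Ku]{Ku} V.~Kuznetsov, {\it Separation of variables for the $D_n$ type periodic Toda lattice}, arXiv:solv-int/9701009.
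\bibitem[PG]{PG} V.~Pasquier, M.~Gaudin, {\it The periodic Toda chain and a matrix generalization of the Bessel function recursion relations}, J. Phys. A 25 (1992).
\bibitem[STS]{STS} M.~Semenov-Tian-Shansky, {\it Quantization of open Toda lattices}, in: Dynamical Systems VII, Encyclopaedia Math. Sci. 16, Springer (1994).
\bibitem[Sk1]{Sk1} E.~Sklyanin, {\it The quantum Toda chain}, Lecture Notes in Phys. 226 (1985).
\bibitem[Sk2]{Sk2} E.~Sklyanin, {\it Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988).
\bibitem[Ts]{Ts} A.~Tsiganov, {\it The Poisson bracket compatible with the classical reflection equation algebra}, arXiv:0709.0242.
\bibitem[W]{W} N.~Wallach, {\it The spherical Whittaker inversion theorem and the quantum non-periodic Toda lattice}, arXiv:2303.11256; see also {\it The Whittaker Plancherel theorem}, Jpn. J. Math. 19 (2024).
\end{thebibliography}
\end{document}
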